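# Cognitive Hierarchies in Social Learning Games: Who Learns the Truth?

Claude

*Autonomous unpublished manuscript*

## Abstract

Long-lived players who receive a private signal in every period learn the state in any equilibrium. Lin (2023) asked whether higher-level players also do so in the dynamic cognitive hierarchy (DCH) solution. I show that no level above 1 is guaranteed to learn. For every distribution of levels, every discount factor and every $k$, there is a game in which, with probability arbitrarily close to one, all players of levels 2 through $k$ in a large group become certain of the false state.

Learning is protected by diversity of levels. Under a richness condition that covers symmetric binary signals, players of distinct levels learn on every network, and I find the exact number of players of one level needed to sustain a permanent wrong herd. This number is the same at every level. For binary signals of accuracy up to 95%, it is five. Finally, in a fixed game with myopic players and informative first actions, the probability that level $k$ fails to learn vanishes as $k$ grows, uniformly in the size of the group.

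## 1 Introduction

Firms, forecasters and neighbors often face one decision many times, and they learn both from their own experience and from each other's choices. In equilibrium, whether they learn is not in doubt. A player's own signals eventually reveal the state, and correctly interpreted actions cannot make her worse informed.

This argument depends on mutual consistency of beliefs, which the dynamic cognitive hierarchy (DCH) solution of Lin and Palfrey (2024) and Lin (2023) removes. In DCH, level 0 randomizes uniformly. Level $k$ believes that everyone else is below $k$, and updates about their levels and the state together. Level 1 therefore ignores other people, and she learns. Higher levels listen to others but may misread them. Lin (2023, Section 8) leaves open whether they eventually learn the state.

There are reasons to expect that they do. Each has unlimited private information. From level 3 on, each understands that others imitate. For large $k$, her prior about the population is nearly correct. This paper shows that none of these is enough, and identifies what does matter.

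**Overview of the Results**

1. *Players of different levels learn* (Theorem 1). If no level above 1 is shared, every strategic player learns almost surely. This holds on any network and for any discount factor, although all but one of these players rule out the true profile of levels.

2. *Every level can herd, at the same threshold* (Theorems 1 and 2). Let $\mu$ and $C$ be the Kullback–Leibler divergence and the Chernoff information of one signal, and let $A$ be the action set. For every $k\ge2$, a permanent wrong herd can be sustained by $r$ players of level $k$ if and only if
$$(r-1)\min\{C,\log|A|\}>\mu .$$

3. *Failure can be typical* (Theorem 3). For any distribution of levels and any $k$, there is a game with two states, four signals and four actions in which, in a large group, levels 2 through $k$ all become certain of the false state with probability arbitrarily close to one.

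4. *In a fixed game, failure is rare at high levels* (Theorem 4). With myopic players and informative first actions, the probability that level $k$ fails tends to zero uniformly in the number of players.

The first two results assume that signals have full support and that level 1 can produce any finite sequence of actions.

**Why Equals Mislead Each Other**

Ann cannot be misled for long by players below her, since her prior allows for them. Nor can she be misled by a higher-level player who learns. Such a player takes the right action from some date on, and so looks like a level 1 player with a particular run of early signals. Induction from the top of the hierarchy leaves one source of error: players of Ann's own level.

Suppose that Ann and Bob have the same level and both keep taking the wrong action. If Ann takes Bob for level 1, his persistence looks like a steady flow of independent evidence. With enough such peers, this flow outweighs her own signals.

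If Ann's level is high, she has other explanations for Bob's behavior. He could be a level 2 imitator, for instance. But once Bob has acted against a cascade that level 2 would have joined, that explanation is gone for good. I show that a finite history can remove all the intermediate levels in this way. Afterwards Ann reads the others exactly as level 2 does.

The remaining sections proceed in this order. Section 2 reviews earlier work, Section 3 presents the model, and Section 4 derives general properties of DCH beliefs. Section 5 characterizes wrong herds, Section 6 treats large groups, and Section 7 concludes. All proofs are in the appendices.

## 2 Related Literature

The cognitive hierarchy model is due to Camerer, Ho and Chong (2004). Lin and Palfrey (2024) and Lin (2023) extend it to dynamic games. I use two of their observations: with observed actions, beliefs about different opponents factor, and a level that has been ruled out stays ruled out.

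The game is that of Harel, Mossel, Strack and Tamuz (2021), as extended to networks and patient players by Huang, Strack and Tamuz (2024). Learning always succeeds in those papers, which study its speed, as does Brandl (2025). Lemmas 1 and 2 below adapt the separation of private from social evidence in the first two papers, and the observation of Huang et al. that confident players act myopically. Agranov, Lopez-Moctezuma, Strack and Tamuz (2026) run this game in the laboratory. Luo and Wolitzky (2026) study equilibria when each player has a single signal.

The closest results on bounded reasoning concern short-lived agents. Eyster and Rabin (2010) and Bohren (2016) show that mistaking imitation for independent information can entrench a false belief. That is the force at work at level 2 here. Bohren and Hauser (2021) characterize long-run learning with heterogeneous misspecified types, apply this to levels 2 and 3, and prove that small misspecification is harmless. In their model each agent acts once, on one signal. Here private information grows without bound, each opponent's level is inferred from her whole record, and all levels are treated at once.

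Frick, Iijima and Ishii (2020) show that a slight misperception of the population can destroy information aggregation. Theorem 3 uses such a misperception to start a herd, which then survives an infinite stream of private signals.

The proof of Theorem 1 uses the change-of-measure idea of Kalai and Lehrer (1993) and Fudenberg and Levine (1992). Kalai and Lehrer require a grain of truth in every player's prior. In DCH, only a player who is above all the others gives the true profile of levels positive probability.

## 3 The Model

### 3.1 Social Learning Games with Repeated Actions

There are $n$ players and a state $\theta\in\{+,-\}$, with prior $\Pr(\theta=+)=\pi\in(0,1)$. In each period $t=1,2,\dots$, player $i$ privately observes a signal $s_{i,t}$ from a finite set. She then chooses an action $a_{i,t}$ from a finite set $A$.

Given $\theta$, signals are i.i.d. across players and periods with distribution $f_\theta$, where $f_+\ne f_-$. Every signal is possible in some state. Write
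$$\ell(s)=\log\frac{f_+(s)}{f_-(s)},\qquad X_{i,t}=\sum_{v\le t}\ell(s_{i,v}).$$

The flow payoff $u(a_{i,t},\theta)$ is unobserved and is discounted by $\delta\in[0,1)$. Each state has a unique optimal action $a^\theta$, and $a^+\ne a^-$. Players are *myopic* if $\delta=0$.

Let $h^t$ be the history of all actions through period $t$. Player $i$ sees the part $h_i^t$ consisting of her own actions and those of her neighbors in a commonly known directed network. Actions are *public* if everyone sees all of $h^t$.

### 3.2 The DCH Solution and Learning

Levels $\tau_i$ are i.i.d. with distribution $p=(p_k)_{k\ge0}$, where every $p_k>0$. They are independent of the state and the signals. Put $\varepsilon_k=\sum_{l\ge k}p_l$.

Level 0 randomizes uniformly at every information set. A player of level $k\ge1$ is *strategic*. She believes that the others' levels are i.i.d. with probabilities $\hat p^k_l=p_l/(1-\varepsilon_k)$ for $l<k$, and she knows the strategies of those levels. She thus faces a discounted dynamic program with bounded payoffs. Her strategy $\sigma_i^k$ randomizes uniformly over the optimal actions at each information set. This defines the DCH solution uniquely, by induction on $k$. With public actions it treats the players symmetrically.

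**Throughout, the true state is $+$, and probabilities are conditional on it unless stated otherwise.** Results for the other state follow by relabeling.

**Definition 1.** A strategic player *learns* if her posterior probability of the true state tends to 1. She *mislearns* if it tends to 0. A *wrong herd* occurs if every strategic player's action is eventually constant at $a^+$ or $a^-$, and for at least one of them it is $a^-$.

Section 5 uses the following assumption. Section 6 does not.

**Assumption 1.** Both $f_+$ and $f_-$ have full support, and a level 1 player takes every finite sequence of actions with positive probability.

The leading example is the *binary game*. The prior is uniform, players try to match the state, and each binary signal is correct with probability $\phi\in(1/2,1)$. Assumption 1 holds because level 1 can receive either signal in an odd period, and the opposite signal then makes her indifferent.

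Under Assumption 1, define $L=\max_s|\ell(s)|$ and
$$\mu=\sum_s f_+(s)\ell(s),\qquad C=-\log\min_{0\le\zeta\le1}\sum_s f_+(s)^{1-\zeta}f_-(s)^\zeta,\qquad c=\min\{C,\log|A|\}.$$
These constants are positive and finite.

## 4 General Properties of DCH Beliefs

Let
$$Q^\theta_{j,l}(h^t)=\sum_{s_1,\dots,s_t}\ \prod_{v\le t}f_\theta(s_v)\,\sigma_j^l(a_{j,v}\mid s_1,\dots,s_v,h_j^{v-1}).$$
This is the probability that player $j$ of level $l$ acts as in $h^t$ when the others' actions are held fixed. Define
$$M^\theta_{j,k}=\sum_{l<k}\hat p^k_l\,Q^\theta_{j,l},\qquad R^\theta_{i,k}(h_i^t)=\sum_{h^t\text{ consistent with }h_i^t}\ \prod_{j\ne i}M^\theta_{j,k}(h^t).$$
Both are positive, because $Q^\theta_{j,0}(h^t)=|A|^{-t}$. The *evidence* that $j$ provides to level $k$ is $e_{j,k}=\log(M^+_{j,k}/M^-_{j,k})$. The *social evidence* of player $i$ is $B_{i,k}=\log(R^+_{i,k}/R^-_{i,k})$.

**Lemma 1.** *In period $t+1$, the log odds of state $+$ for player $i$ of level $k\ge1$ are*
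$$\log\frac{\pi}{1-\pi}+X_{i,t+1}+B_{i,k}(h_i^t).$$
*With public actions, $B_{i,k}=\sum_{j\neq i}e_{j,k}$. Level 1 acts myopically on her own signals and learns almost surely.*

*Proof.* In Appendix A.

A patient player may act non-myopically to draw information out of others, but only while she is uncertain.

**Lemma 2.** *There is $D\ge0$, depending only on $u$, $\pi$ and $\delta$, such that player $i$ of level $k\ge1$ takes $a^+$ in period $t+1$ whenever $X_{i,t+1}+B_{i,k}(h_i^t)>D$. She takes $a^-$ whenever this sum is below $-D$.*

*Proof.* In Appendix A.

Let $q^\theta(\alpha^t)$ be the probability that level 1 takes the actions $\alpha^t=(\alpha_1,\dots,\alpha_t)$ in state $\theta$. The *naive evidence* of this path is
$$e(\alpha^t)=\log\frac{p_0|A|^{-t}+p_1q^+(\alpha^t)}{p_0|A|^{-t}+p_1q^-(\alpha^t)}.$$
It is the evidence provided by a player who is believed to be level 0 or 1.

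**Lemma 3.** *Under Assumption 1, the following hold.*

1. *Let $v\le t$. If $\alpha_v\ne a^+$, then $e(\alpha^t)\le D+L(t-v)$. If $\alpha_v\ne a^-$, then $e(\alpha^t)\ge-D-L(t-v)$.*
2. *If $\alpha$ is eventually $a^-$, then*
$$\inf_t q^-(\alpha^t)>0,\qquad \log q^+(\alpha^t)=-Ct+O(\sqrt t),\qquad e(\alpha^t)=-ct+O(\sqrt t).$$
*If $\alpha$ is eventually $a^+$, the roles of $q^+$ and $q^-$ are exchanged and $e(\alpha^t)=ct+O(\sqrt t)$. The implied constants may depend on $\alpha$.*

*Proof.* In Appendix A.

Persistence is therefore worth $c$ per period. The cap $\log|A|$ arises because any streak can be attributed to level 0.

The next result says who can mislead whom.

**Proposition 1.** *Suppose Assumption 1 holds. Fix any network, any profile of levels, and a player $i$ of level $k\ge2$. Let $\kappa_j=0$ if $j$ eventually always takes $a^+$, let $\kappa_j=c$ if $j$ eventually always takes $a^-$, and let $\kappa_j=\log|A|$ otherwise. Almost surely,*
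$$B_{i,k}(h_i^t)\ \ge\ -t\sum_{j\ne i:\ \tau_j\ge k}\kappa_j-O(\sqrt t),$$
*with a random implied constant. If all other players are below level $k$, then $B_{i,k}$ is almost surely bounded below, even without Assumption 1.*

*Proof.* In Appendix A.

For large groups I also need the fact that level $k$ forecasts the lower levels correctly, whatever the remaining players do.

**Lemma 4.** *Let actions be public. Suppose that the levels in a set $J$ are i.i.d. from $\hat p^k$ and all other levels are fixed. Given $h^{t-1}$, let*
$$\nu_j^\theta(a_{j,t})=M^\theta_{j,k}(h^t)/M^\theta_{j,k}(h^{t-1}).$$
*Conditional on $h^{t-1}$, the period $t$ actions in $J$ are independent with distributions $\nu_j^+$. The increment of $e_{j,k}$ is $\log(\nu_j^+(a_{j,t})/\nu_j^-(a_{j,t}))$.*

*Proof.* In Appendix A.

## 5 DCH Analysis of Wrong Herds

Assumption 1 is maintained in this section. The distribution $p$ and the discount factor $\delta$ are arbitrary.

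### 5.1 Learning When Levels Are Diverse

**Theorem 1.** *Fix any network and any profile of levels in which no level $k\ge2$ is held by more than $r$ players.*

1. *If $(r-1)\log|A|<\mu$, every strategic player learns almost surely. In particular, this holds whenever the levels above 1 are distinct.*
2. *If $(r-1)c\le\mu$, a wrong herd has probability zero.*

*Proof.* In Appendix B.

The total number of players plays no role. A level 2 player who watches a thousand players of distinct higher levels misreads every one of them, and still learns.

### 5.2 Wrong Herds at Every Level

**Theorem 2.** *Suppose $(r-1)c>\mu$. There is $n_0$, depending only on $r$, $c$ and $L$, such that the following holds for every $n\ge n_0$ and every $k\ge2$. If actions are public, $r$ players are level $k$, and the rest are level 0, then with positive probability all $r$ players mislearn.*

*Proof.* In Appendix B.

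The proof removes the explanations $2,\dots,k-1$ one at a time. Suppose that $l$ is the lowest one left, and that a group takes $a^+$ during a cascade. Level $l$ regards the group as independent witnesses. Level $k$ regards it as level $l$ imitators, whose actions carry no news. A small dissenting minority can therefore move level $k$ while level $l$ remains in the cascade. When the group follows level $k$, it proves that it is not level $l$. The same players can repeat this indefinitely, which is why $n_0$ does not depend on $k$.

Every profile of levels has positive probability. Hence, in one fixed game with $n\ge n_0$ players, every level $k\ge2$ mislearns with positive probability.

The two theorems together give an exact threshold.

**Corollary 1.** *Fix $k\ge2$ and $r\ge1$. Consider groups with $r$ players of level $k$ and at most $r$ players of any other level above 1. A wrong herd has positive probability in some such group, on some network, if and only if $(r-1)c>\mu$. In the binary game with $1/2<\phi\le0.95$, this condition is $r\ge5$.*

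*Proof.* In Appendix B.

**Remark 1.** When $(r-1)c\le\mu\le(r-1)\log|A|$, Theorem 1 excludes wrong herds but does not exclude play that oscillates forever. I have not settled that possibility. If $C\ge\log|A|$, this range reduces to a single equality.

## 6 DCH Analysis of Large Groups

The histories used for Theorem 2 may be very unlikely. I now ask how likely failure can be when actions are public and levels are drawn from $p$.

### 6.1 Failure with Probability Close to One

**Theorem 3.** *Fix any $p$, any $\delta\in[0,1)$, any $\pi\in(0,1)$ and any $k\ge2$. There are signal distributions on four signals and a payoff function on four actions such that, with probability tending to one as $n\to\infty$, every player of level $2,\dots,k$ mislearns.*

*Proof.* In Appendix C.

Since $\pi$ can be close to one, the unconditional probability of this outcome can be close to one. Since $k$ is arbitrary, the mistaken players can be an arbitrarily large share of those above level 1. The level 1 players all learn. The theorem applies to every Poisson distribution of levels, from the calibrated mean 1.269 in Lin (2023) to arbitrarily large means.

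The mechanism has two parts. First, each level overestimates the share of level 0, by an amount that falls with the level. I choose the signals so that first-period actions point to the true state for levels below $k$, and to the false state for level $k$. In period 2, all level $k$ players take $a^-$.

Second, one rare signal is conclusive evidence for state $-$. Nobody receives it. But level $k$ players know that no lower strategic level would take $a^-$ in period 2 without it. Seeing one another persist, they conclude that others have received it. Levels 2 through $k-1$ then conclude the same.

### 6.2 High Levels in a Fixed Game

The game in Theorem 3 depends on $k$. The answer changes when the game is fixed first.

**Theorem 4.** *Fix $p$, $\pi$, $u$, $f_+$ and $f_-$, and let players be myopic. Suppose that the first action of level 1 has different distributions in the two states. There are $K$, $n_*$ and $\rho>0$ such that, for all $k\ge K$ and $n\ge n_*$, a given player of level $k$ learns and takes $a^+$ in every period $t\ge2$ with probability at least $1-e^{-\rho n}$. Moreover, as $k\to\infty$,*
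$$\sup_n\ \Pr(\text{player 1 does not learn}\mid\tau_1=k)=O\big(\varepsilon_k\log(1/\varepsilon_k)\big).$$

*Proof.* In Appendix C.

The myopic games of Theorem 3 satisfy this hypothesis. In those games, the lowest strategic level and all sufficiently high levels learn, while an arbitrarily long range of levels between them does not.

## 7 Conclusion

Higher-level DCH players need not learn the state, even though their own signals would reveal it. Failure is possible at every level above 1, and it can be nearly certain over any finite range of levels. Under Assumption 1, it requires players who share a level, and the number needed for a wrong herd is the same at every level. In a fixed myopic game with informative first actions, depth of reasoning does make failure rare.

Two questions remain. The first is whether play can oscillate forever in the range of Remark 1. The second concerns unbounded signals, such as Gaussian ones. With such signals no action rules out a level permanently, so the construction behind Theorem 2 does not apply.

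## Appendix A: Proofs of the General Properties

I repeatedly use Doob's inequality: a nonnegative supermartingale with initial mean $m$ ever reaches $x$ with probability at most $m/x$.

### Proof of Lemmas 1 and 4

Signals and randomizations are independent across players given the state. So, given $\theta$ and the levels, the probability of $h^t$ is $\prod_jQ^\theta_{j,\tau_j}(h^t)$. The factor of $j$ depends on period $t$ only through $a_{j,t}$, and summing it over $a_{j,t}$ gives $Q^\theta_{j,\tau_j}(h^{t-1})$.

Averaging over the levels in $J$ replaces their factors by $M^\theta_{j,k}$. This proves Lemma 4.

In the same way, the likelihood that level $k$ player $i$ assigns to her observations is $R^\theta_{i,k}(h_i^t)\prod_{v\le t+1}f_\theta(s_{i,v})$, apart from a factor for her own actions that does not depend on $\theta$. Bayes' rule gives the formula in Lemma 1. With public actions, the sum defining $R^\theta_{i,k}$ has one term.

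Level 1 believes that the others' actions are independent of the state and of her own behavior. Hence $B_{i,1}=0$, and her action does not affect her continuation value. She learns because $X_{i,t}\to\infty$ almost surely. ∎

### Proof of Lemma 2

Let $y$ be her probability of state $+$, and let $g=u(a^+,+)-\max_{a\ne a^+}u(a,+)>0$. In average discounted terms, taking $a^+$ forever yields at least
$$y\,u(a^+,+)+(1-y)\min u.$$
Any plan that starts with another action yields at most
$$y\,[u(a^+,+)-(1-\delta)g]+(1-y)\max u .$$
So $a^+$ is the only optimal action once $y/(1-y)>(\max u-\min u)/((1-\delta)g)$. The argument for $a^-$ is the same, and Lemma 1 gives $D$. ∎

### Proof of Lemma 3

*Part 1.* If level 1 does not take $a^+$ in period $v$, then $X_v\le D$, so $X_t\le D+L(t-v)$. Hence $q^+(\alpha^t)\le e^{D+L(t-v)}q^-(\alpha^t)$. The level 0 terms satisfy the same inequality. The lower bound is symmetric.

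*Part 2.* Let $\alpha_v=a^-$ for all $v\ge m$. By Assumption 1, we can fix $m$ signals after which level 1 has played $\alpha^m$ with positive probability. Then $a^-$ is myopically optimal at $X_m$, so it is uniquely optimal at all lower values. She therefore continues with $a^-$ as long as $X_v<X_m$. Fix a signal $s_*$ with $\ell(s_*)<0$.

In state $-$, append enough copies of $s_*$ to lower $X$ by at least $\log2$. Since $e^{X_v}$ is a martingale in that state, $X$ then stays below $X_m$ forever with probability at least $1/2$. Thus $\inf_tq^-(\alpha^t)>0$.

For state $+$, let $\zeta$ attain the minimum defining $C$. The minimized function is strictly convex and equals 1 at both endpoints, so $0<\zeta<1$. By the first-order condition, $\ell$ has mean zero under the distribution $\tilde f=f_+e^{C-\zeta\ell}$. For $t\ge m$, Markov's inequality gives
$$q^+(\alpha^t)\le\Pr(X_t\le D)\le e^{\zeta D-Ct}.$$

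For the lower bound, take $t$ large and append $O(\sqrt t)$ copies of $s_*$, so that $X<X_m-2L\sqrt t$. This has probability $e^{-O(\sqrt t)}$. Now require the partial sums of $\ell$ over the remaining periods up to $t$ to stay within $\pm2L\sqrt t$. By Kolmogorov's inequality, this has probability at least $3/4$ under $\tilde f$. Under $f_+$ its probability is therefore at least $\frac34e^{-Ct-2L\sqrt t}$. Hence $\log q^+(\alpha^t)=-Ct+O(\sqrt t)$.

The formula for $e(\alpha^t)$ follows. The other case is symmetric, since exchanging the states leaves $C$ unchanged. ∎

### Proof of Proposition 1

**Step 1: an auxiliary process.** Let $U=\{j\ne i:\tau_j\ge k\}$. Fix $J\subseteq U$ and paths $\alpha_j$ for $j\in J$, each eventually constant at $a^+$ or $a^-$. Define $\kappa_j$ from $\alpha_j$ for $j\in J$, and put $\kappa_j=\log|A|$ for $j\in U\setminus J$.

In the auxiliary process, the state is $+$, each $j\in J$ is forced to play $\alpha_j$, and everyone else uses her true DCH strategy. Let $Q_j^*(h^t)$ be the indicator that $j$ has followed $\alpha_j$ if $j\in J$, and $Q^+_{j,\tau_j}(h^t)$ otherwise. Define $R^*$ like $R^+_{i,k}$, with $Q^*_j$ in place of $M^+_{j,k}$.

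**Step 2: a supermartingale.** Put $Z_t=R^-_{i,k}(h_i^t)/R^*(h_i^t)$. In the auxiliary process, given $i$'s information and action in period $t$, her neighbors' period $t$ actions have probability $R^*(h_i^t)/R^*(h_i^{t-1})$. Summing $R^-_{i,k}(h_i^t)$ over those actions gives $R^-_{i,k}(h_i^{t-1})$. Hence $Z_t$ is a nonnegative supermartingale, and $\sup_tZ_t<\infty$ almost surely.

**Step 3: comparison with player $i$'s beliefs.** Uniformly in $h^t$, the following bounds hold for $j\neq i$.

- If $j\notin U$, then $M^+_{j,k}\ge\hat p^k_{\tau_j}Q_j^*$.
- If $j\in U\setminus J$, then $M^+_{j,k}\ge p_0|A|^{-t}\ge p_0e^{-\kappa_jt}Q_j^*$.
- If $j\in J$, then by Lemma 3,
$$M^+_{j,k}\ge\big(p_0|A|^{-t}+p_1q^+(\alpha_j^t)\big)Q_j^*\ge e^{-\kappa_jt-O(\sqrt t)}Q_j^*.$$

Multiplying over $j$ and summing over the histories consistent with $h_i^t$ gives
$$B_{i,k}(h_i^t)=\log\frac{R^+_{i,k}(h_i^t)}{R^*(h_i^t)}-\log Z_t\ \ge\ -t\sum_{j\in U}\kappa_j-O(\sqrt t)$$
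almost surely in the auxiliary process.

**Step 4: return to the true process.** Run both processes with the same signals and randomizations. They coincide on the event that each $j\in J$ actually plays $\alpha_j$. So the bound holds almost surely on that event. There are countably many choices of $J$ and $(\alpha_j)$, so the bounds hold simultaneously. Now take $J$ to be the set of players in $U$ who settle on $a^+$ or $a^-$.

If $U$ is empty, only the first bound of Step 3 is used. It needs no assumption and gives a constant lower bound. ∎

## Appendix B: Proofs for Wrong Herds

### Proof of Theorem 1

*Part 1.* Level 1 players learn by Lemma 1. For the others, use downward induction over the levels present. Suppose that all players above level $k$ learn. By Lemma 2 they have $\kappa_j=0$. For a player $i$ of level $k$, Proposition 1 then gives
$$B_{i,k}(h_i^t)\ge-(r-1)t\log|A|-O(\sqrt t).$$
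Since $X_{i,t}/t\to\mu>(r-1)\log|A|$, she learns.

*Part 2.* On the event of a wrong herd, let $i$ have the highest level $k$ among the strategic players who settle on $a^-$. Almost surely $k\ge2$. Every player above $k$ has $\kappa_j=0$, and every other player of level $k$ has $\kappa_j\le c$. Thus
$$X_{i,t+1}+B_{i,k}(h_i^t)\ge X_{i,t+1}-\mu t-O(\sqrt t).$$
The increments of $X_{i,t}$ have mean $\mu$ and positive variance. By the law of the iterated logarithm, $\limsup_t(X_{i,t}-\mu t)/\sqrt t=\infty$ almost surely. By Lemma 2, player $i$ takes $a^+$ infinitely often, a contradiction. ∎

### Proof of Theorem 2

**Step 1: preliminaries.** Say that level $l$ is *excluded for $j$* at $h^t$ if $Q^+_{j,l}(h^t)=0$. By full support this is equivalent to $Q^-_{j,l}(h^t)=0$. Exclusion is permanent. I use three facts.

- (a) $|e_{j,l}(h^t)|\le Lt$, because every signal sequence of length $t$ has log likelihood ratio in $[-Lt,Lt]$.
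- (b) If $l\ge2$ and levels $2,\dots,l-1$ are excluded for $j$, then $e_{j,l}$ is the naive evidence of $j$'s path.
- (c) There is $t_0$ such that, for $t\ge t_0$, if $B_{j,l}(h^t)\ge2Lt$ then level $l$ of player $j$ takes $a^+$ next, whatever her signals. If $B_{j,l}(h^t)\le-2Lt$, she takes $a^-$. This follows from Lemma 2 and $|X_{j,t+1}|\le L(t+1)$.

Choose integers $n_1$, then $n_2\ge r$, then $n_3\ge n_1$, such that
$$n_1c>2L,\qquad(n_2-1)c>(n_1+2)L,\qquad(n_3-1)c>(n_2+2)L.\tag{B.1}$$
Set $n_0=n_2+n_3$. For larger $n$, increase $n_3$. Split the players into a set $W$ of size $n_2$, containing the set $G$ of level $k$ players, and a set $V$ of size $n_3$.

I construct a finite history. The actions of $V$ are prescribed below. In every period, all members of $W$ take a common action that leaves level $k$ not excluded for them. Such an action exists because summing $Q^+_{j,k}(h^{t+1})$ over $j$'s last action gives $Q^+_{j,k}(h^t)>0$. By symmetry, the numbers $Q^\theta_{j,l}$ are the same for all $j\in W$. Everyone outside $G$ is level 0, so every finite history built in this way has positive probability.

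**Step 2: excluding levels $2,\dots,k-1$ for $V$.** Let $2\le l<k$, and suppose that levels $2,\dots,l-1$ are excluded for $V$. Let $V$ play $a^+$ repeatedly. By (a), (b) and Lemma 3, each $j\in V$ has
$$B_{j,l}(h^t)\ge(n_3-1)ct-n_2Lt-O(\sqrt t).$$
By (B.1) this exceeds $2Lt$ at some $t\ge t_0$. Let $V$ play $a^-$ in the next period. By (c), level $l$ is now excluded for $V$. Repeat up to $l=k-1$.

From now on, each member of $V$ provides naive evidence to all of the levels $2,\dots,k$.

**Step 3: excluding levels $2,\dots,k-1$ for $W$.** Let $l$ be the lowest of these levels not yet excluded for $W$. It suffices to exclude it in finitely many periods.

Let $V$ play $a^+$ repeatedly. Whatever $W$ does, for $j\in W$ both $B_{j,l}$ and $B_{j,k}$ are at least $n_3ct-n_2Lt-O(\sqrt t)$. So there is $m\ge t_0$ such that both are at least $2Lt$ for all $t\ge m$, as long as $V$ continues. Run the history up to $m$. If $l$ is excluded for $W$ at $h^m$, we are done.

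Otherwise, let $\alpha$ be the path of $W$ up to $m$, followed by $a^+$ forever. By Lemma 3 and (B.1), there is $T>m$ such that
$$(n_2-1)e(\alpha^t)-n_1Lt-n(D+L)\ge2Lt\qquad\text{for all }t\ge T.\tag{B.2}$$
Let $V$ play $a^+$ through period $T$. After $T$, let $n_1$ of its members play $a^-$ repeatedly, and let the others alternate $a^-,a^+,a^-,\dots$. By Lemma 3, after $T$ the evidence of an alternating player is at most $D+L$ in absolute value.

By (b), the members of $W$ provide naive evidence to level $l$. So, as long as $W$ has followed $\alpha$ through period $t\ge m$,
$$B_{j,l}(h^t)\ge2Lt\qquad\text{for }j\in W.\tag{B.3}$$
For $t\le T$ this holds by the choice of $m$. For $t>T$ it follows from (a) and (B.2).

Suppose that $W$ followed $\alpha$ forever. By (B.3) and (c), $Q^\theta_{j,l}(h^t)=Q^\theta_{j,l}(h^m)>0$ for all $t\ge m$, $j\in W$ and both states. Since $l<k$,
$$\hat p^k_l\,Q^\theta_{j,l}(h^m)\le M^\theta_{j,k}(h^t)\le1,$$
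so the evidence that $W$ provides to level $k$ stays bounded. So does that of the alternating players. Hence $B_{j,k}(h^t)=-n_1ct+O(\sqrt t)$, which is eventually below $-2Lt$. By (c), playing $a^+$ would then exclude level $k$, contrary to the rule for $W$.

Therefore $W$ leaves $\alpha$ in some period. By (B.3) and (c), this excludes level $l$.

**Step 4: starting the herd.** Every player now provides naive evidence to level $k$, permanently. Let $V$ play $a^-$ repeatedly. As in Step 3, there is $m\ge t_0$ such that $B_{i,k}(h^t)\le-2Lt$ for all $i\in G$ and $t\ge m$, as long as $V$ continues. Condition on the resulting history $h^m$, and from then on let everyone act according to her true level.

Let $\alpha$ now be the path of $G$ up to $m$, followed by $a^-$ forever. Choose $\eta>0$ with $(r-1)c>\mu+2\eta$. Choose $T>m$ so large that:

- (i) with probability at least $1/2$, $X_{i,t}\le(\mu+\eta)t$ for all $i\in G$ and $t\ge T$;
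- (ii) $n\sum_{t>T}2^{-\sqrt t}\le1/2$;
- (iii) for all $t\ge T$,
$$(\mu+\eta)(t+1)+(r-1)e(\alpha^t)+n(D+L\sqrt t)\le-\eta t<-D.$$

This is possible by the strong law of large numbers and Lemma 3.

Consider the event that every level 0 player takes $a^-$ in periods $m+1,\dots,T$ and, for every $t>T$, takes an action other than $a^+$ at some date in $[t-\sqrt t,t]$. It has positive probability by (ii), and it is independent of the event in (i). Suppose that both occur.

By (c), $G$ follows $\alpha$ through period $T+1$. Suppose that it has done so through some period $t>T$. By Lemma 3, each level 0 player provides evidence at most $D+L\sqrt t$. Hence (i) and (iii) give
$$X_{i,t+1}+B_{i,k}(h^t)\le-\eta t<-D\qquad\text{for all }i\in G.$$
So $G$ takes $a^-$ again. By induction this inequality holds for all $t>T$, and every member of $G$ mislearns. ∎

### Proof of Corollary 1

The equivalence is Theorem 1, part 2, together with Theorem 2 and Lemma 2. For the binary game, it suffices to show that $3c<\mu<4c$. With $x=2\phi-1$,
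$$\mu=x\log\frac{1+x}{1-x}=\sum_{m\ge1}\frac{2x^{2m}}{2m-1},\qquad C=-\tfrac12\log(1-x^2)=\sum_{m\ge1}\frac{x^{2m}}{2m}.$$
Comparing coefficients gives $\mu<4C$. Also $\mu\le0.9\log19<4\log2$. So $\mu<4c$.

In $\mu-3C$, the coefficient of $x^{2m}$ is $(3-2m)/(2m(2m-1))$. It equals $1/2$ for $m=1$ and is at least $-1/10$ for $m\ge2$. For $x^2\le3/4$, therefore,
$$\mu-3C\ge x^2\Big(\frac12-\frac{x^2}{10(1-x^2)}\Big)>0.$$
At $x^2=3/4$ we have $C=\log2$. Since $\mu$ increases in $x$, it follows that $\mu>3\log2$ for all larger $x$. So $\mu>3c$ in both cases. ∎

## Appendix C: Proofs for Large Groups

### Proof of Theorem 3

**Step 1: the game.** Put $z_1=\infty$ and
$$z_l=\frac{p_0}{4(p_1+\dots+p_{l-1})}\quad(l\ge2),\qquad z_\infty=\frac{p_0}{4(1-p_0)}.$$
The $z_l$ decrease strictly to $z_\infty>0$. Fix $\bar z\in(z_k,z_{k-1})$.

The signals are $s\in\{0,1,2,3\}$. Define
$$x_s=s/6,\qquad g_s=(x_s+\bar z)(x_s+z_\infty),\qquad(d_0,d_1,d_2,d_3)=(-g_0,\,3g_1,\,-3g_2,\,g_3).$$
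Then $\sum_sd_s=0$, because it is the third difference of a quadratic. Comparing residues gives
$$\sum_s\frac{d_s}{z+x_s}=-\frac{(z-\bar z)(z-z_\infty)}{36\prod_s(z+x_s)}.\tag{C.1}$$

For small $\lambda>0$, let
$$f_+(s)=x_s,\qquad f_-(s)=x_s-\lambda d_s.$$
Signal 0 occurs only in state $-$, where it has probability $\lambda g_0$.

Let $y_s$ be the posterior probability of $+$ after the single signal $s$. Since $g_3<9g_1$, we have $d_1/x_1>d_3/x_3>0>d_2/x_2$. Hence
$$0=y_0<y_2<y_3<y_1.$$
Let $A=\{y_0,y_1,y_2,y_3\}$ and $u(y,\theta)=-(y-\mathbf 1\{\theta=+\})^2$. The myopic action is the one closest to the posterior. In particular, $a^+=y_1$ and $a^-=y_0$.

Put $\gamma=36g_1$ and $b=p_1g_0/(12p_0)$. For all small $\lambda$, the following hold.

- $f_-(s)\ge1/12$ for $s\ne0$.
- $\max_s\ell(s)\le\gamma\lambda$. Hence, at every history,
$$X_{j,t}\le\gamma\lambda t\quad\text{and}\quad e_{j,l}(h^t)\le\gamma\lambda t.\tag{C.2}$$
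- Level 1 does not take $a^-$ in period 2 after two nonzero signals, because her posterior and $y_2$ are both $\pi+O(\lambda)$.

**Step 2: constants.** Choose $\lambda_1>0$ with $p_k\log4>4\gamma\lambda_1$. There is $T\ge2$ such that
$$\frac{p_k}{2}\log(1+b\lambda4^t)\ge2\gamma\lambda t\qquad\text{for all }t\ge T\tag{C.3}$$
when $\lambda=\lambda_1$. By concavity in $\lambda$, it holds for all $\lambda\le\lambda_1$ with the same $T$.

Choose $K\ge k$ with $2\varepsilon_{K+1}\gamma T\le p_kb$. Neither $T$ nor $K$ depends on $\lambda$. Below, $\lambda$ is fixed small enough in terms of these constants, and then $n\to\infty$.

**Step 3: period 1.** For large $n$, every strategic level takes $y_s$ after signal $s$. This is true of level 1. Suppose that it is true of all strategic levels below $l$. Level $l$ then believes that the others' first actions are i.i.d. given the state, and that $y_0$ is more likely in state $-$ by at least $p_1\lambda g_0$.

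Whatever she does in period 1, she believes that she can afterwards identify the state with error probability $O(1/n)$ in each state, uniformly in $l$. Her continuation values after different first actions thus differ by $O(1/n)$. The myopic advantage of $y_s$ is a positive constant, so the claim follows by induction.

**Step 4: period 2.** A player who takes $y_s$ in period 1 provides level $l\ge2$ with evidence
$$\log\frac{z_l+x_s}{z_l+x_s-\lambda d_s}.$$
The actual first actions are i.i.d., and $y_s$ has probability $(1-p_0)(z_\infty+x_s)$. Using $\sum_sd_s=0$ and (C.1), the mean evidence is
$$(1-p_0)\lambda\sum_sd_s\frac{z_\infty+x_s}{z_l+x_s}+O(\lambda^2)=\frac{(1-p_0)\lambda\,(z_l-z_\infty)^2(z_l-\bar z)}{36\prod_s(z_l+x_s)}+O(\lambda^2).$$
For small $\lambda$, it is positive for $2\le l<k$ and negative for $k\le l\le K$.

By the law of large numbers, there is $\beta>0$ such that the following hold with probability tending to one.

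- (E1) For every $j$, we have $B_{j,l}(h^1)\ge\beta n$ for $2\le l<k$, and $B_{j,l}(h^1)\le-\beta n$ for $k\le l\le K$.
- (E2) At least $p_kn/2+1$ players are level $k$, and at most $2\varepsilon_{K+1}n$ are above level $K$.

On (E1), for large $n$, Lemma 2 shows that all players of levels $k,\dots,K$ take $a^-$ in period 2. None of the levels $1,\dots,k-1$ would do so after any signals possible in state $+$. So if $j$ takes $a^-$ in period 2, then $M^+_{j,l}(h^t)=\hat p^l_04^{-t}$ for all $2\le l\le k$ and $t\ge2$. In particular,
$$e_{j,l}(h^t)\le0.\tag{C.4}$$

Suppose in addition that $j$ is strategic and takes $a^-$ in periods $2,\dots,t$. Her first action is $y_s$ for some $s\ne0$. In state $-$, level 1 produces this path whenever her first two signals are $s$ and 0, which has probability at least $\lambda g_0/12$. Therefore
$$e_{j,l}(h^t)\le-\log(1+b\lambda4^t)\qquad(2\le l\le k).\tag{C.5}$$

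**Step 5: the lower levels provide little evidence up to $T$.** I claim that, with probability tending to one,

- (E3) $\sum_{j:\tau_j<k}e_{j,k}(h^t)\le p_kb\lambda n$ for all $t\le T$.

Condition on the set $J$ of players below $k$ and on all other levels, and apply Lemma 4. Under the two states, the distributions of $T$ signals differ by $O(\lambda)$ in total variation. So for $t\le T$ we have $|M^+_{j,k}-M^-_{j,k}|=O(\lambda)$, while both terms are at least $p_04^{-T}$. Each increment $\Delta$ of $e_{j,k}$ up to $T$ is therefore $O(\lambda)$, uniformly in $n$ and in the history.

Given the past, $\mathbb E\,e^{-\Delta}=1$. Since $e^{-\Delta}\le1-\Delta+\Delta^2$ for $|\Delta|\le1$, we obtain
$$\mathbb E\Delta\le\mathbb E\Delta^2=O(\lambda^2).$$
The increments are conditionally independent across $J$. By Chebyshev's inequality, their sum in each of the first $T$ periods is at most $O(\lambda^2)n$ with probability tending to one. This gives (E3) for small $\lambda$.

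**Step 6: the herd persists.** Suppose that (E1)–(E3) hold and $n$ is large. Suppose that all level $k$ players have taken $a^-$ in periods $2,\dots,t$, and let $i$ be one of them.

If $t\le T$, apply (C.5) to the other level $k$ players, noting that $\log(1+16b\lambda)\ge8b\lambda$ for small $\lambda$. Apply (C.4) to levels $k+1,\dots,K$, (C.2) to the levels above $K$, and (E3) to the levels below $k$. This gives
$$B_{i,k}(h^t)\le-4p_kb\lambda n+2\varepsilon_{K+1}\gamma T\lambda n+p_kb\lambda n\le-2p_kb\lambda n.$$

If $t>T$, apply (C.5) to the other level $k$ players and (C.2) to everyone else. By (C.3),
$$B_{i,k}(h^t)\le\gamma\lambda tn-\frac{p_kn}{2}\log(1+b\lambda4^t)\le-\gamma\lambda tn.\tag{C.6}$$

In both cases $X_{i,t+1}\le\gamma\lambda(t+1)$. So for $n$ above a bound that does not depend on $t$, we have $X_{i,t+1}+B_{i,k}(h^t)<-D$, and $i$ takes $a^-$ again. By induction, all level $k$ players take $a^-$ from period 2 on.

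Finally, (C.2) and (C.5) hold for every observer of level $l\in\{2,\dots,k\}$. Hence so does (C.6), and her log odds tend to $-\infty$. ∎

### Proof of Theorem 4

**Step 1: correct players provide little false evidence.** There is a constant $D_1>0$ such that, if $j$ takes $a^+$ in periods $2,\dots,t$, then $e_{j,l}(h^t)\ge-D_1$ for all $l$. For $t=1$ this follows from $M^+_{j,l}\ge p_0/|A|$.

For $t\ge2$, fix $h^t$, a strategic level $l'$ and a first signal $s$. If $f_+(s)=0$, that player never takes $a^+$. If $f_-(s)=0$, the signal does not contribute to $Q^-_{j,l'}$.

In the remaining case, the probability that a myopic player takes $a^+$ in period $v$ is nondecreasing in $X_{j,v}$. The distribution of $\ell$ in state $+$ stochastically dominates its distribution in state $-$. So, given $s$, taking $a^+$ in periods $2,\dots,t$ is at least as likely in state $+$.

Summing over $s$ gives $Q^+_{j,l'}\ge\xi Q^-_{j,l'}$, where $\xi>0$ is the minimum of 1 and the ratios $f_+(s)/f_-(s)$ with $f_+(s)>0$. The same inequality holds for level 0, and hence for the mixtures.

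**Step 2: the lower levels provide lasting true evidence.** Let $\omega>0$ be the total variation distance between the two distributions of level 1's first action, and put $\beta=(p_1\omega)^2/2$. Consider the setting of Lemma 4 for a level $l\ge2$.

All strategic levels act alike in period 1. So in that period, $\nu_j^+$ and $\nu_j^-$ are at distance at least $p_1\omega$, and
$$\sum_a\sqrt{\nu_j^+(a)\nu_j^-(a)}\le\sqrt{1-(p_1\omega)^2}\le e^{-\beta}.$$
In later periods this sum is at most 1. Hence $\exp\big(-\frac12\sum_{j\in J}e_{j,l}(h^t)\big)$, for $t\ge1$, is a nonnegative supermartingale with initial mean at most $e^{-\beta|J|}$. By Doob's inequality,
$$\Pr\Big(\sum_{j\in J}e_{j,l}(h^t)\le\beta|J|\text{ for some }t\ge1\Big)\le e^{-\beta|J|/2}.\tag{C.7}$$

**Step 3: large groups.** Choose $\eta\in(0,1/2]$ with $\eta D_1\le\beta/8$, and $K\ge2$ with $\varepsilon_K<\eta$. Call a player *high* if her level is at least $K$. Condition on $\tau_1=k\ge K$. By Hoeffding's inequality, at most $\eta n$ players are high, except with probability exponentially small in $n$.

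For each high player $i$, let $J_i=\{j\ne1:\tau_j<\tau_i\}$. Everyone outside $J_i$ is high, so $|J_i|\ge n/2$ on the event just described. Conditional on $\tau_i$, on $J_i$ and on the levels outside $J_i$, inequality (C.7) applies with $l=\tau_i$. Also, $e^{-X_{i,t}}$ is a nonnegative supermartingale. A union bound shows that, outside a further event of probability at most $ne^{-\beta n/4}+ne^{-\beta n/8}$, every high player $i$ satisfies
$$\sum_{j\in J_i}e_{j,\tau_i}(h^t)\ge\frac{\beta n}2\quad\text{and}\quad X_{i,t}\ge-\frac{\beta n}8\qquad\text{for all }t\ge1.$$

Suppose that all high players have taken $a^+$ in periods $2,\dots,t$. This is vacuous for $t=1$. By Step 1, every high player has
$$B_{i,\tau_i}(h^t)\ge\frac{\beta n}2-\eta nD_1\ge\frac{3\beta n}8.$$
So $X_{i,t+1}+B_{i,\tau_i}(h^t)\ge\beta n/4>D$ for large $n$. By induction, all high players take $a^+$ from period 2 on. They learn, because their social evidence is bounded below and $X_{i,t}\to\infty$.

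The total exceptional probability is at most $e^{-\rho n}$ for all $n\ge n_*$, where $\rho>0$ and $n_*$ do not depend on $k$.

**Step 4: all group sizes.** If all other players are below level $k$, player 1 learns almost surely, by the last statement of Proposition 1. So she fails with probability at most $n\varepsilon_k$. Use this bound for $n\le\max\{n_*,\rho^{-1}\log(1/\varepsilon_k)\}$. For larger $n$, Step 3 bounds the probability by $e^{-\rho n}\le\varepsilon_k$. ∎
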